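# Semi-invertibility of extensions for groups with the Haagerup property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a countable group that has the Haagerup property or acts on a tree with amenable stabilizers. We prove that every extension of $C^*_r(G)$ or $C^*(G)$ by a separable stable C\*-algebra becomes asymptotically split after adding an invertible extension, and that the Connes–Higson map is an isomorphism. The same holds for crossed products of unital separable nuclear C\*-algebras by $G$. In contrast, $C^*_r(G)$ has a non-semi-invertible extension whenever $G$ is an infinite residually finite group with property (T).

## 1. Introduction

Throughout, $B$ is a separable stable C\*-algebra and $q:M(B)\to Q(B)=M(B)/B$ is the quotient map. An *extension* of a separable C\*-algebra $A$ by $B$ is a \*-homomorphism $\varphi:A\to Q(B)$. It is *split* if it lifts to a \*-homomorphism into $M(B)$. It is *asymptotically split* if there is an asymptotic homomorphism $\Pi_t:A\to M(B)$ with $q\Pi_t=\varphi$ for all $t$.

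An extension $\varphi$ is *invertible* if $\varphi\oplus\psi$ is split for some $\psi$, and *semi-invertible* if $\varphi\oplus\psi$ is asymptotically split for some $\psi$. Up to unitary equivalence, invertible extensions modulo split ones form the group $\mathrm{Ext}^{-1}(A,B)=KK^1(A,B)$. Semi-invertible extensions modulo asymptotically split ones form the group $\mathrm{Ext}^{-1/2}(A,B)$. A *strong homotopy* is a point-norm continuous path of extensions.

### Previous results

Haagerup and Thorbjørnsen [HT] found a non-invertible extension of $C^*_r(\mathbb F_2)$. Following an example of Manuilov [M], all extensions of $C^*_r(G)$ were shown to be semi-invertible in these cases:

* $G$ is free (Thomsen [T1]).
* $G$ is a free product of countably many amenable groups (Seebach–Thomsen [ST]).
* $G=G_1*_HG_2$, where the $G_i$ are amenable, $H$ is finite, and the restriction map $KK(C^*(G_1),B)\oplus KK(C^*(G_2),B)\to KK(C^*(H),B)$ is rationally surjective (Manuilov–Thomsen [MT1]). Direct products of these groups with $\mathbb Z^k$ and with finite groups are also covered there.

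For these amalgams, [MT1, Theorem 2.3] gives more: an invertible $\psi$ such that $\varphi\oplus\psi$ is strongly homotopic to a split extension. To my knowledge, these are the strongest results available for reduced C\*-algebras of non-amenable groups.

For general C\*-algebras, semi-invertibility of all extensions passes to full amalgamated free products over nuclear subalgebras [MT1]. It holds for homotopy symmetric algebras and for algebras shape dominated by nuclear ones [MT3]. For these last two classes the Connes–Higson map
$$CH:\mathrm{Ext}^{-1/2}(A,B)\to E^1(A,B)$$
is an isomorphism [MT3]. Whether it is always an isomorphism was asked in [MT2]. Shulman [Sh] showed that semi-invertibility up to homotopy implies semi-invertibility. A non-semi-invertible extension was found in [MT4], using an algebra of Wassermann.

### New results

Let $\mathcal G$ be the smallest class of countable groups with the following properties.

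1. It contains all groups with the Haagerup property.
2. It contains all groups acting on a tree with amenable vertex stabilizers.
3. It is closed under finite direct products.
4. It contains $G$ whenever there is a homomorphism $G\to G'\in\mathcal G$ with amenable kernel.

Examples include surface groups, Coxeter groups, Thompson's groups, groups acting properly on CAT(0) cube complexes, and discrete subgroups of $SO(n,1)$ and $SU(n,1)$. The class also contains all amalgams and HNN extensions of amenable groups, over arbitrary subgroups. No exactness assumption is made.

**Theorem A.** *Let $G\in\mathcal G$ act on a unital separable nuclear C\*-algebra $N$, and let $A$ be the full or the reduced crossed product. In particular, $A$ may be $C^*(G)$ or $C^*_r(G)$.*

*(a) For every extension $\varphi$ of $A$ by $B$ there is an invertible extension $\psi$ such that $\varphi\oplus\psi$ is asymptotically split.*

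*(b) $CH(\varphi)=0$ if and only if $\varphi\oplus\tau$ is asymptotically split for some split extension $\tau$.*

*(c) The maps $KK^1(A,B)\to\mathrm{Ext}^{-1/2}(A,B)\to E^1(A,B)$ are isomorphisms.*

For actions on trees we also obtain the strong homotopy conclusion. This removes both the finiteness of $H$ and the KK-hypothesis from [MT1, Theorem 2.3].

**Theorem B.** *In Theorem A, suppose that $G$ acts on a tree with amenable vertex stabilizers. Then for every $\varphi$ there is an invertible $\psi$ such that $\varphi\oplus\psi$ is strongly homotopic to a split extension.*

Some hypothesis on the group is necessary.

**Theorem C.** *If $G$ is infinite, residually finite and has property (T), then $C^*_r(G)$ has a non-semi-invertible extension by some separable stable C\*-algebra.*

**Corollary.** *Let $\Gamma$ be a lattice in a connected non-compact simple linear Lie group $L$. All extensions of $C^*_r(\Gamma)$ by all separable stable C\*-algebras are semi-invertible if and only if $L$ is locally isomorphic to some $SO(n,1)$ or $SU(n,1)$.*

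Indeed, in those cases $\Gamma$ has the Haagerup property [CCJJV]. In all other cases it is infinite, has property (T), and is finitely generated and linear, hence residually finite.

### Method

The earlier proofs for reduced algebras rest on a path of genuine representations, obtained from the free product structure. We use instead a finite chain of approximate intertwiners, called a *ladder*.

The main step is Proposition 3.5, which shows that every Haagerup group has ladders. Its mechanism is a comparison of growth rates. Cutting down the $n$-th tensor power of a $c_0$-representation costs a factor $C^n$. Off a set of controlled exponential size, the relevant matrix coefficients decay faster than any prescribed exponential.

Section 4 turns ladders into a deformation of $A$. Section 5 uses this deformation to write down an asymptotic splitting.

## 2. Notation and quoted results

Hilbert spaces are separable. A unitary representation is *tempered* if it is weakly contained in the regular representation $\lambda$. Put
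$$SA=C_0(0,1)\otimes A,\qquad \mathfrak AD=C_b([1,\infty),D)/C_0([1,\infty),D).$$
We regard $D\subset\mathfrak AD$ as the constant functions. Asymptotic homomorphisms into $D$ correspond to \*-homomorphisms into $\mathfrak AD$. For a Hilbert module $\mathcal E$, write $\mathfrak L(\mathcal E)=\mathfrak A\mathcal L(\mathcal E)$ and $\mathfrak K(\mathcal E)=\mathfrak A\mathcal K(\mathcal E)$.

For unital $A$, call a representation $A\to\mathcal L(A\otimes H)$ *nuclear* if its compression by $1\otimes p$ is a nuclear map $A\to A\otimes B(pH)$ for every finite rank projection $p$.

We use the following known results.

**(Q1) The Connes–Higson map** [CH, DL]; see also [MT3, §4]. The set $[[SA,B]]$ of homotopy classes of asymptotic homomorphisms is the group $E^1(A,B)$. Let $\ell:A\to M(B)$ be a set-theoretic lift of an extension $\varphi$. Let $(v_t)$ be a continuous approximate unit of $B$ that is quasicentral for $\ell(A)$. Then
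$$\Theta:C_0[0,1)\otimes A\to\mathfrak AM(B),\qquad \Theta(f\otimes a)=[t\mapsto f(v_t)\ell(a)]$$
is a \*-homomorphism. Its restriction $\alpha:SA\to\mathfrak AB$ represents $CH(\varphi)$. The map $CH$ is additive and vanishes on asymptotically split extensions. On invertible extensions it is, up to sign convention, the natural map $KK^1(A,B)\to E^1(A,B)$.

**(Q2) K-nuclearity** [Sk], [Bl, §25.6]. If $1\in KK(A,A)$ is represented by a Kasparov module whose representation is nuclear, then $KK^1(A,B)\to E^1(A,B)$ is an isomorphism.

**(Q3) K-amenability** [HK, Tu, JV]. Haagerup groups and groups acting on trees with amenable stabilizers are K-amenable. This means that $1\in KK^G(\mathbb C,\mathbb C)$ is represented by a Fredholm module with tempered representations.

**(Q4) The Kasparov–Voiculescu theorem** [K], [Sk, §1], [DE, §2]. Let $A$ be unital and separable, and let $\sigma_0:A\to B(\ell^2)$ be a faithful unital representation of infinite multiplicity. If $\rho:A\to\mathcal L(A\otimes H)$ is unital and nuclear, there are adjointable isometries $V_j:A\otimes H\to A\otimes\ell^2$ such that
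$$\|V_j\rho(a)-(1\otimes\sigma_0(a))V_j\|\to0\qquad(a\in A).$$

**(Q5) Perturbation** [BO, Appendix B]. A unital self-adjoint completely bounded map $\Phi$ from an operator system to $B(H)$ is within $2(\|\Phi\|_{cb}-1)$ of a unital completely positive map.

The last two results are used only for Theorem B.

**(Q6) Folding** [PW, Proposition 1.4], based on a construction of Manuilov and Thomsen; see [LPS, §2] for this formulation. Let $C$ be separable and let $\Psi:C\to\mathfrak AQ(B)$ be a \*-homomorphism that maps a C\*-subalgebra $C_0$ into $Q(B)$. Then $\Psi|_{C_0}$ extends to a \*-homomorphism $C\to Q(B)$.

**(Q7) Compactified trees** [BO, §§4.3, 5.2]. Let $G$ act on a countable tree, with vertex set $X$ and amenable stabilizers. Then $X$ embeds equivariantly in a compact metrizable amenable $G$-space $\overline X$. For a nuclear $G$-algebra $N$, the full and reduced crossed products of $N\otimes C(\overline X)$ coincide and are nuclear.

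## 3. Ladders

**Definition 3.1.** Let $F\subset G$ be finite and $\varepsilon>0$. An *$(F,\varepsilon)$-ladder* consists of unitary representations $\pi_k$ on $H_k$ for $0\le k\le n$, where $n\ge1$, and contractions $T_k:H_k\to H_{k+1}$ for $0\le k<n$, such that:

* **(L0)** $\pi_0$ is the trivial representation on $\mathbb C$, $T_0$ is an isometry, and $\pi_n$ is tempered;
* **(L1)** $\|T_k\pi_k(g)-\pi_{k+1}(g)T_k\|\le\varepsilon$ for $g\in F$ and $k<n$;
* **(L2)** $\|(1-T_{k+1}^*T_{k+1})T_k\|\le\varepsilon$ for $k<n-1$.

We say that $G$ *has ladders* if it has an $(F,\varepsilon)$-ladder for all $F$ and $\varepsilon$. No bound on $n$ is required.

**Lemma 3.2.** *The class of K-amenable groups that have ladders satisfies conditions 3 and 4 in the definition of $\mathcal G$.*

*Proof.* Tempered representations pull back to tempered representations along homomorphisms with amenable kernel. So ladders and the Fredholm modules of (Q3) can be pulled back.

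Outer tensor products of tempered representations are tempered. The exterior Kasparov product therefore shows that a product of K-amenable groups is K-amenable.

Given ladders $(\pi_k,T_k)_{k\le n}$ and $(\pi'_j,T'_j)$ for the two factors, first use the representations $\pi_k\boxtimes1$ with the maps $T_k$. Continue with $\pi_n\boxtimes\pi'_j$ and the maps $1\otimes T'_j$. Condition (L2) holds at the junction because $T'_0$ is an isometry. ∎

### Trees

The following deformation is due to Julg–Valette [JV] and Pytlik–Szwarc [PS].

Let $G$ act on a tree with amenable vertex stabilizers. After passing to a subtree and subdividing, we may assume that the vertex set $X$ is countable and that there are no inversions. Fix $o\in X$. For $x\ne o$, let $x^-$ be the neighbour of $x$ in the direction of $o$.

**Lemma 3.3.** *There are unitary representations $\nu_r$ on $\ell^2X$, for $0\le r\le1$, with these properties.*

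* *For each $g$, the map $r\mapsto\nu_r(g)$ is norm continuous, and $\nu_r(g)-\nu_0(g)$ has finite rank.*
* *$\nu_0$ is the permutation representation.*
* *$\nu_1$ fixes $\delta_o$. It permutes the other vectors $\delta_x$, up to sign, as $G$ permutes the edges $\{x^-,x\}$.*

*In particular, $G$ has ladders.*

*Proof.* Put $\xi_o=\delta_o$ and $\xi_x=r\xi_{x^-}+\sqrt{1-r^2}\,\delta_x$. By induction, $\langle\xi_x,\xi_y\rangle=r^{d(x,y)}$. For $r<1$ these vectors are total, so $\nu_r(g)\xi_x=\xi_{gx}$ defines a unitary representation. The recursion gives
$$\nu_r(g)\delta_x=\begin{cases}\delta_{gx},&x\notin[o,g^{-1}o],\\ \sqrt{1-r^2}\,\xi_{gx}-r\,\delta_{g(x^-)},&x\in[o,g^{-1}o],\ x\neq o,\\ \xi_{go},&x=o.\end{cases}$$
These formulas extend continuously to $r=1$ and give the three properties.

The representation $\nu_0$ is tempered because the stabilizers are amenable. To obtain a ladder, map $1\in\mathbb C$ to the invariant vector $\delta_o$ of $\nu_1$. Then use identity maps along a fine partition of $[0,1]$, from $r=1$ to $r=0$. ∎

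### Haagerup groups

We first need quasicentral cut-offs whose size is controlled independently of the representation.

**Lemma 3.4.** *Given a finite set $F\subset G$ and $\varepsilon>0$, there are a finite set $\Sigma\subset G$ containing $1$ and a constant $C\geq1$ with the following property. For every unitary representation $\pi$ and every positive contraction $a$ on its Hilbert space, there is a positive contraction $e$ such that*
$$\|[e,\pi(g)]\|\le\varepsilon\ \ (g\in F),\qquad\|(1-e)a\|\le\varepsilon,\qquad e\le C\sum_{g\in\Sigma}\pi(g)a\pi(g)^*.$$

*Proof.* It suffices to find $e$ in the universal unital C\*-algebra generated by a unitary representation $u$ of $G$ and a positive contraction $a$. The ideal $I$ generated by $a$ is the closed span of the elements $u_gay$, with $y$ arbitrary.

Choose finite sets $\Sigma_j\nearrow G$, and put
$$b_j=\sum_{g\in\Sigma_j}u_gau_g^*,\qquad f_j=b_j(j^{-1}+b_j)^{-1}\le jb_j.$$
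For $g\in\Sigma_j$,
$$\|(1-f_j)u_ga^{1/2}\|^2\le\|(1-f_j)b_j(1-f_j)\|\le1/(4j).$$
So $(f_j)$ is an approximate unit of $I$. Its convex hull contains a quasicentral approximate unit. A suitable finite convex combination of the $f_j$ is the required $e$. ∎

**Proposition 3.5.** *Every countable group with the Haagerup property has ladders.*

*Proof.* Fix a finite symmetric set $F\ni1$ and $0<\varepsilon<1$. Let $\Sigma$ and $C$ be given by Lemma 3.4. By the Haagerup property, there are a unitary representation $\pi$ on $H$ and a unit vector $\Omega$ such that
$$\|\pi(g)\Omega-\Omega\|\le\varepsilon\quad(g\in F),$$
and the function $\phi(g)=\langle\pi(g)\Omega,\Omega\rangle$ lies in $c_0(G)$.

*Step 1: cut-offs on tensor powers.* Put $H_k=H^{\otimes k}$ and $\pi_k=\pi^{\otimes k}$. The isometries $V_k\xi=\xi\otimes\Omega$ satisfy (L1).

Start with $e_0=1$ on $H_0=\mathbb C$. Obtain $e_{k+1}$ by applying Lemma 3.4 to $\pi_{k+1}$ and $a=V_ke_kV_k^*$. Put $T_k=V_ke_k$. Then
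$$T_k^*T_k=e_k^2,\qquad\|(1-e_{k+1})T_k\|\le\varepsilon.\tag{1}$$
Thus the $T_k$ satisfy (L1) and (L2) with $2\varepsilon$ in place of $\varepsilon$. It remains to terminate this infinite chain in a tempered representation.

By induction,
$$e_n\le C^n\sum_w|\xi_w\rangle\langle\xi_w|.$$
Here $w$ runs over the $|\Sigma|^n$ words of length $n$ in $\Sigma$, and $\xi_{(w,g)}=\pi_{k+1}(g)(\xi_w\otimes\Omega)$ for words $w$ of length $k$. For $w$ of length $n$, the vector $\xi_w$ has the form
$$\xi_w=\pi(x_1)\Omega\otimes\dots\otimes\pi(x_n)\Omega,$$
where every $x_i$ lies in the product set $\Sigma^n\subset G$.

Let $P_n$ be the spectral projection of $e_n$ for $[\varepsilon,1]$. It has finite rank. If $Z$ denotes the operator $\delta_w\mapsto\xi_w$, then $P_n\le\varepsilon^{-1}C^nZZ^*$. Hence $P_n=(\varepsilon^{-1}C^n)^{1/2}Zc$ for some contraction $c$. Therefore
$$\|P_n\pi_n(g)P_n\|\le\varepsilon^{-1}C^n|\Sigma|^n\max_{w,w'}|\langle\pi_n(g)\xi_w,\xi_{w'}\rangle|.$$

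Each inner product on the right is a product of $n$ numbers $\phi(y^{-1}gx)$ with $x,y\in\Sigma^n$. For $\eta>0$, let $L_\eta$ be the finite set $\{|\phi|>\eta\}$. We conclude that
$$\|P_n\pi_n(g)P_n\|\le\varepsilon^{-1}(C|\Sigma|\eta)^n\qquad\text{for }g\notin\Sigma^nL_\eta(\Sigma^n)^{-1}.\tag{2}$$
The exceptional set has at most $|L_\eta||\Sigma|^{2n}$ elements.

*Step 2: the compressions are almost tempered.* If $P_n=0$ for some $n$, then $\|T_{n-1}\|\le2\varepsilon$ by (1), and we can end the ladder with the zero map from $H_n$ into $\lambda$. So assume that all $P_n$ are non-zero.

On the operator system $\operatorname{span}\lambda(F)\subset C^*_r(G)$, define unital self-adjoint maps by
$$\Phi_n(\lambda(g))=P_n\pi_n(g)P_n\in B(P_nH_n).$$
We claim that $\|\Phi_n\|_{cb}\to1$. The proof uses the power trick of Cowling–Haagerup–Howe [CHH].

Let $x\in M_d\otimes\mathbb C[G]$ be supported in $F$, with $\|\lambda(x)\|\le1$. Write
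$$(x^*x)^m=\sum_{g\in F^{2m}}b_g\otimes g.$$
Every Fourier coefficient satisfies $\|b_g\|\le\|\lambda((x^*x)^m)\|\le1$. Write $P_n$ also for $1\otimes P_n$. Jensen's inequality for the positive operator $\pi_n(x^*x)$, followed by (2), gives
$$\begin{aligned}\|\pi_n(x)P_n\|^{2m}&\le\|P_n\pi_n((x^*x)^m)P_n\|\\&\le\sum_{g\in F^{2m}}\|P_n\pi_n(g)P_n\|\\&\le|L_\eta||\Sigma|^{2n}+\varepsilon^{-1}|F|^{2m}(C|\Sigma|\eta)^n.\end{aligned}$$

Fix an integer $M\ge1$. Take $m=Mn$ and $\eta=(|F|^{2M}C|\Sigma|)^{-1}$. Note that $\eta$ does not depend on $n$. The bound is independent of $d$ and $x$, so
$$\|\Phi_n\|_{cb}\le\big(|L_\eta||\Sigma|^{2n}+\varepsilon^{-1}\big)^{1/(2Mn)}\xrightarrow[n\to\infty]{}|\Sigma|^{1/M}.$$
Since $M$ is arbitrary, the claim follows.

*Step 3: the last rung.* Fix a sufficiently large $n$. By (Q5), Arveson's extension theorem and Stinespring's theorem, there are a tempered representation $\nu$ and an isometry $W:P_nH_n\to H_\nu$ such that
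$$\|W^*\nu(g)W-P_n\pi_n(g)P_n\|\le\varepsilon^2\qquad(g\in F).$$

Put $e=P_ne_n$. Then $\|e-e_n\|\le\varepsilon$, so $\|[e,\pi_n(g)]\|\le3\varepsilon$ for $g\in F$. Let $\zeta=e\xi$ with $\|\xi\|\le1$. Since $(1-P_n)e=0$, we have $\|(1-P_n)\pi_n(g)\zeta\|\le3\varepsilon$. Expanding the square gives
$$\|\nu(g)W\zeta-WP_n\pi_n(g)\zeta\|^2\le\|\zeta\|^2-\|P_n\pi_n(g)\zeta\|^2+2\varepsilon^2\le11\varepsilon^2.$$
Also $\|P_n\pi_n(g)e-e\pi_n(g)\|\le3\varepsilon$. Hence
$$\|\nu(g)We-We\,\pi_n(g)\|\le7\varepsilon\qquad(g\in F).$$

Finally, (1) gives $\|(1-e^2)T_{n-1}\|\le2\|(1-e)T_{n-1}\|\le4\varepsilon$. So the representations $\pi_0,\dots,\pi_n,\nu$ and the maps $T_0,\dots,T_{n-1},We$ form an $(F,7\varepsilon)$-ladder. ∎

Together with (Q3), these results show that **every group in $\mathcal G$ is K-amenable and has ladders.**

## 4. From ladders to a deformation

In this section and the next, $A$ is as in Theorem A, with canonical unitaries $u_g$. A unitary representation $\nu$ on $H$ defines
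$$\rho_\nu:A\to\mathcal L(A\otimes H),\qquad\rho_\nu(xu_g)=xu_g\otimes\nu(g)\quad(x\in N,\ g\in G).$$
For the reduced crossed product this uses Fell's absorption principle.

**Lemma 4.1.** *If $\nu$ is tempered, then $\rho_\nu$ is nuclear. Consequently $KK^1(A,B)\to E^1(A,B)$ is an isomorphism.*

*Proof.* This argument is standard. The unitary $U(b\otimes\delta_h)=u_h^*b\otimes\delta_h$ satisfies
$$U\rho_\lambda(xu_g)U^*(b\otimes\delta_h)=(u_{gh}^*xu_{gh})b\otimes\delta_{gh}.$$
So the compressions of $\rho_\lambda$ to finite sets of coordinates factor through matrix algebras over $N$. Thus $\rho_\lambda$ and its multiples are nuclear.

If $\nu$ is tempered, then by Voiculescu's theorem each finite-dimensional compression of $\nu$ is a pointwise limit of compressions of $\lambda^{\oplus\infty}$. Hence $\rho_\nu$ is nuclear.

Applying descent to the Fredholm module in (Q3) represents $1\in KK(A,A)$ by a Kasparov module with representation $\rho_\nu$, where $\nu$ is tempered. Now apply (Q2). ∎

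The next proposition is a version of the homotopy symmetry of Dadarlat–Loring [DL], with a scalar representation in place of zero as base point.

**Proposition 4.2.** *There are a Hilbert space $H$, a rank one projection $p$ on $H$, a non-unital representation $\sigma:A\to B(H)$, and completely positive contractions*
$$\gamma^s_r:A\to\mathcal L(A\otimes H)\qquad(r\ge1,\ 0\le s\le1),$$
*jointly point-norm continuous in $(r,s)$, such that for all $a,b\in A$:*

1. *$\gamma_r^0(a)=1\otimes\sigma(a)$, and $\gamma^s_r(a)-1\otimes\sigma(a)\in A\otimes\mathbb K(H)$;*
2. *$\sup_s\|\gamma_r^s(ab)-\gamma_r^s(a)\gamma_r^s(b)\|\to0$ as $r\to\infty$;*
3. *$\gamma^1_r(a)(b\otimes p)=ab\otimes p$.*

*Proof. Step 1: ladders over $A$.* Let $\mathcal F$ be a finite set of unitaries in $A$, and let $0<\varepsilon\le1/64$. We construct unital representations $\rho_k$ on $\mathcal E_k=A\otimes H_k$, for $0\le k\le n$, and *compact* contractions $T_k:\mathcal E_k\to\mathcal E_{k+1}$, such that:

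* $H_0=\mathbb C$, $\rho_0=\mathrm{id}_A$, and $T_0$ is an isometry;
* $\rho_n=1\otimes\sigma_0$, with $\sigma_0$ as in (Q4);
* (L1) holds for the elements of $\mathcal F$, and (L2) holds.

Approximate the elements of $\mathcal F$ by finite sums $\sum x_gu_g$, and tensor a sufficiently accurate ladder for $G$ with $A$. By Lemma 4.1 and (Q4), we may append one isometric rung that ends in $1\otimes\sigma_0$. This gives everything except compactness, with tolerance $\varepsilon/3$.

The map $T_0'=T_0$ is compact because $A$ is unital. Inductively put $T'_k=T_kv_k$, where $v_k$ belongs to a quasicentral approximate unit of $\mathcal K(\mathcal E_k)$ and satisfies
$$\|(1-v_k)T'_{k-1}\|\le\varepsilon/3,\qquad\|[v_k,\rho_k(u)]\|\le\varepsilon/3\quad(u\in\mathcal F).$$
The $T'_k$ are compact and satisfy (L1) and (L2) with tolerance $\varepsilon$. We rename them $T_k$.

*Step 2: a path of projections.* This step adapts the scaling element construction of Blackadar and Cuntz [BC]. Let $\rho=\bigoplus\rho_k$, and let $p_k$ be the projection onto $\mathcal E_k$.

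Choose continuous functions $t_k:[0,1]\to[0,1]$, for $0\le k<n$, with $t_k(0)=0$ and $t_k(1)=1$. For $k<n-1$, require that $t_k(s)>0$ imply $t_{k+1}(s)=1$. Put
$$T=\sum_kt_k(s)T_k,\qquad D=(1-p_n-T^*T)^{1/2},\qquad W=T+D.$$

The operator $D$ is block diagonal and vanishes on $\mathcal E_n$. So $D^2T$ is a weighted shift, whose only possibly non-zero blocks are
$$t_k(s)(1-T_{k+1}^*T_{k+1})T_k\qquad(k<n-1).$$
Thus $\|DT\|^2\le\|D^2T\|\le\varepsilon$, and
$$\|W^*W-(1-p_n)\|=\|T^*D+DT\|\le2\sqrt\varepsilon\le1/4.$$
It follows that the spectrum of $WW^*$ misses $(1/4,3/4)$.

Fix a continuous function $\chi$ equal to $1$ on $[0,1/4]$ and to $0$ on $[3/4,\infty)$. Then $P(s)=\chi(WW^*)$ is a norm-continuous path of projections with the following properties.

* $P(0)=p_n$. Moreover $P(s)-p_n$ is compact, because $T$ is compact.
* $P(1)\ge p_0$, because $T^*p_0=Dp_0=0$ at $s=1$.
* $\|[P(s),\rho(u)]\|\le\omega(\varepsilon)$ for $u\in\mathcal F$, where $\omega$ is a universal function with $\omega(\varepsilon)\to0$ as $\varepsilon\to0$.

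For the last point, note that $\|\rho(u)T\rho(u)^*-T\|\le\varepsilon$, because $T$ is a weighted shift, and that $\rho(u)$ commutes with $p_n$. The projection $P(s)$ is obtained from $T$ and $p_n$ by a fixed expression in continuous functional calculus. Such an expression is uniformly continuous on bounded sets. In particular, $\omega$ does not depend on $n$.

*Step 3: assembling the paths.* Apply Steps 1 and 2 to increasing finite sets $\mathcal F_m$ whose union is dense in the unitary group of $A$, with tolerances $\varepsilon_m\to0$. We obtain representations $\rho^{(m)}$ on $A\otimes H^{(m)}$ and paths $P_m(s)$. Let $\delta_m\in H^{(m)}$ be the unit vector of the initial summand $\mathbb C$.

Put $H=\bigoplus_m H^{(m)}$ and $\rho=\bigoplus_m\rho^{(m)}$. Choose a continuous $\theta:\mathbb R\to[0,1]$ equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Set
$$R_r(s)=\bigoplus_mP_m(\theta(r-m)s),\qquad R=\bigoplus_mP_m(0).$$

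The projection $R$ commutes with $\rho$, and $R\rho=1\otimes\sigma$ for a representation $\sigma$ on $H$. The projection $R_r(s)$ differs from $R$ only in the summands with $|m-r|<2$. Hence $R_r(s)$ is jointly norm continuous, $R_r(s)-R$ is compact, and
$$\sup_s\|[R_r(s),\rho(a)]\|\to0\qquad(a\in A).$$

Let $H'$ be the closed span of the $\delta_m$. On $A\otimes H'$ we have $\rho(a)=a\otimes1$ and $R=0$. Successive rotations give a norm-continuous path of unitaries $w_r$ on $H$, equal to the identity on $H'^\perp$, such that
$$w_r\delta_1\in\operatorname{span}\{\delta_m,\delta_{m+1}\}\qquad(m\le r\le m+1).$$
The unitaries $1\otimes w_r$ commute with $\rho$ and $R$. Also $R_r(1)$ is the identity on $A\otimes w_r\delta_1$. Therefore the maps
$$\gamma_r^s(a)=(1\otimes w_r)^*R_r(s)\rho(a)R_r(s)(1\otimes w_r)$$
satisfy 1–3, with $p$ the projection onto $\mathbb C\delta_1$. ∎

## 5. Proof of Theorem A

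Keep $H$, $p$ and $\sigma$ from Proposition 4.2.

**Lemma 5.1.** *Let $\mathcal E$ be a Hilbert $B$-module and let $\beta:SA\to\mathfrak K(\mathcal E)$ be a \*-homomorphism. There is a \*-homomorphism $\pi:A\to\mathfrak L(\mathcal E\otimes H)$ such that*
$$\pi(a)-1\otimes\sigma(a)\in\mathfrak K(\mathcal E\otimes H),\qquad\pi(a)\big(\beta(f\otimes b)\otimes p\big)=\beta(f\otimes ab)\otimes p$$
*for all $a,b\in A$ and all $f$ supported in $[1/4,3/4]$.*

*Proof.* Consider the separable C\*-algebra
$$C=SA\otimes\mathbb K(H)+1\otimes\sigma(A)\subset C([0,1],\mathcal L(A\otimes H)).$$
The sum is direct, as evaluation at $0$ shows. The formula
$$\tilde\beta(y+1\otimes\sigma(a))=(\beta\otimes\mathrm{id})(y)+1\otimes\sigma(a)$$
defines a \*-homomorphism $C\to\mathfrak L(\mathcal E\otimes H)$. By the Bartle–Graves theorem it has an equicontinuous representative of the form
$$\tilde\beta_t(y+1\otimes\sigma(a))=\beta'_t(y)+1\otimes\sigma(a),$$
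with every $\beta'_t(y)$ compact.

Choose $h\in C_0(0,1)$ with $0\le h\le1$ and $h=1$ on $[1/4,3/4]$. By Proposition 4.2, the formula $\gamma_r(a)(x)=\gamma_r^{h(x)}(a)$ defines a \*-homomorphism $\gamma:A\to\mathfrak AC$. For $f$ supported in $[1/4,3/4]$ it satisfies
$$\gamma(a)(f\otimes b\otimes p)=f\otimes ab\otimes p.\tag{3}$$

We compose $\gamma$ with $\tilde\beta$ as in [CH]. Choose a countable $\mathbb Q[i]$-\*-subalgebra $L_0\subset C_b([1,\infty),C)$ that contains a dense set of constants and the paths $r\mapsto\gamma_r(a)$ for a dense set of $a$.

By equicontinuity, the errors in the \*-homomorphism identities for $\tilde\beta_t$ tend to zero uniformly on compact subsets of $C$. The estimate $\|\tilde\beta_t(y)\|\le\|y\|+o(1)$ is also uniform on compact subsets. A diagonal argument now gives a continuous function $r(t)\to\infty$, increasing so slowly that
$$y\mapsto[t\mapsto\tilde\beta_t(y(r(t)))]$$
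is a $\mathbb Q[i]$-linear \*-homomorphism on $L_0$, and the image of $y$ has norm at most $\limsup_r\|y(r)\|$.

This map induces a \*-homomorphism $\hat\beta$ on $C^*(C,\gamma(A))\subset\mathfrak AC$ that extends $\tilde\beta$. Put $\pi=\hat\beta\circ\gamma$. The first assertion holds for a dense set of $a$ by the form of $\tilde\beta_t$, and hence for all $a$. The second follows from (3). ∎

**Proof of (b).** The "if" direction follows from (Q1). Conversely, suppose that $CH(\varphi)=0$. Let $\ell$, $\Theta$ and $\alpha$ be as in (Q1).

*Step 1: absorbing $\alpha$.* We use an Eilenberg swindle; compare [T2]. A null-homotopy of $\alpha$ gives a \*-homomorphism
$$\Phi:SA\to\mathfrak AC_0([0,1),B)$$
whose evaluation at $0$ is $\alpha$. Choose a separable C\*-subalgebra $L\subset C_b([1,\infty),C_0([0,1),B))$ whose image contains $\Phi(SA)$. Extend each function $y_t$, for $y\in L$, by zero to $[0,\infty)$.

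By uniform continuity on compact sets and a diagonal argument, there is a continuous function $\eta:[1,\infty)\to(0,1]$ such that
$$\sup_{|s-s'|\le\eta(t)}\|y_t(s)-y_t(s')\|\to0\qquad(y\in L).\tag{4}$$

Let $\mathcal E=\ell^2(B)$. The map
$$y\mapsto\big(t\mapsto\operatorname{diag}(y_t(j\eta(t)))_{j\ge0}\big)$$
is a \*-homomorphism $L\to C_b([1,\infty),\mathcal K(\mathcal E))$, since locally in $t$ only finitely many entries are non-zero. It preserves vanishing at infinity. Composing with $\Phi$ therefore gives a \*-homomorphism $\beta:SA\to\mathfrak K(\mathcal E)$.

Let $V:B\to\mathcal E$ be the inclusion of the zeroth coordinate, and let $Z$ be the unilateral shift. By (4), $\beta=V\alpha V^*+Z\beta Z^*$. Thus
$$\beta(\cdot)V=V\alpha(\cdot),\quad\beta(\cdot)Z=Z\beta(\cdot),\quad Z^*V=0,\quad Z^*Z=VV^*+ZZ^*=1_{\mathcal E}.\tag{5}$$

*Step 2: the splitting.* Let $\pi$ be given by Lemma 5.1. Identify $\mathcal E$ with the summand $\mathcal E\otimes pH$ of $\mathcal E'=\mathcal E\otimes H$, and extend $\beta$ and $Z$ by zero.

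Choose a continuous $f:[0,1]\to[0,1]$, supported in $[1/4,3/4]$, with $f(1/2)=1$. Define continuous functions
$$c=\sqrt{f-f^2}\;1_{[0,1/2]},\qquad d=\sqrt{f-f^2}\;1_{[1/2,1]},\qquad k=(1-f)1_{[0,1/2]}.$$
As in the construction of the Rieffel projection, they satisfy
$$cd=0,\qquad c^2+d^2=f-f^2,\qquad(f+k)c=c,\qquad c^2+k^2=k.\tag{6}$$

Abbreviate $f\otimes a$ to $fa$, and similarly for the other functions. Put $X(a)=\beta(da)+\beta(ca)Z^*$. Define $\Pi:A\to\mathfrak L(\mathcal E'\oplus\mathcal E'\oplus B)$ by
$$\Pi(a)=\begin{pmatrix}\pi(a)-\beta(fa)&X(a)&0\\X(a^*)^*&\beta(fa)&V\alpha(ca)\\0&\alpha(ca)V^*&\Theta(ka)\end{pmatrix}.$$
This map is linear and preserves adjoints. By (5), (6) and Lemma 5.1, the entries of $\Pi(a)\Pi(b)$ on and above the diagonal are:
$$\begin{aligned}
(1,1)&:\quad\pi(ab)+\beta\big((-2f+f^2+d^2+c^2)ab\big)=\pi(ab)-\beta(fab),\\
(1,2)&:\quad X(ab)-\beta(fa)X(b)+X(a)\beta(fb)=X(ab),\\
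(1,3)&:\quad V\alpha(dc\,ab)+\beta(ca)Z^*V\alpha(cb)=0,\\
(2,2)&:\quad\beta\big((d^2+f^2)ab\big)+(ZZ^*+VV^*)\beta(c^2ab)=\beta(fab),\\
(2,3)&:\quad V\alpha\big((f+k)c\,ab\big)=V\alpha(cab),\\
(3,3)&:\quad\Theta\big((c^2+k^2)ab\big)=\Theta(kab).
\end{aligned}$$
The other entries follow by taking adjoints. So $\Pi$ is a \*-homomorphism.

Since $k(0)=1$, we have $\Theta(ka)-\ell(a)\in\mathfrak AB$. Consequently
$$\Pi(a)-\operatorname{diag}(1\otimes\sigma(a),\,0,\,\ell(a))\in\mathfrak K(\mathcal E'\oplus\mathcal E'\oplus B).$$
For each $a$, represent this difference by a bounded continuous path of compact operators. Adding the constant diagonal term gives an asymptotic homomorphism $\Pi_t$ that equals $\operatorname{diag}(1\otimes\sigma,0,\ell)$ modulo compact operators for every $t$.

Since $B$ is stable, $\mathcal E'\oplus\mathcal E'\cong B$ as Hilbert $B$-modules. So $\Pi_t$ is an asymptotic splitting of $\tau\oplus\varphi$, where $\tau$ is the split extension defined by $(1\otimes\sigma)\oplus0$. ∎

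**Proof of (a) and (c).** Let $\varphi$ be any extension. By Lemma 4.1, there is an invertible $\psi_0$ with $CH(\psi_0)=-CH(\varphi)$. By (b), the extension $\varphi\oplus\psi_0\oplus\tau$ is asymptotically split for some split $\tau$. Taking $\psi=\psi_0\oplus\tau$ proves (a).

The second map in (c) is injective by (b). The composite of the two maps is bijective by Lemma 4.1. Hence both are isomorphisms. ∎

## 6. Proof of Theorem B

By Theorem A(a), we may assume that $\varphi$ itself has an asymptotic splitting $\Pi_t$. Let $H=\ell^2X$ and $\nu_r$ be as in Lemma 3.3. Let $p$ be the projection onto $\mathbb C\delta_o$.

The formula $\kappa_r(xu_g)=xu_g\otimes\nu_r(g)$ defines a point-norm continuous path of \*-homomorphisms from the full crossed product to $A\otimes_{\max}B(H)$. At $r=1$ there is an orthogonal decomposition
$$\kappa_1(a)=a\otimes p+\kappa'(a).$$

Let $D=(N\otimes C(\overline X))\rtimes G$, which is nuclear by (Q7). Letting $C(\overline X)$ act on $\ell^2X$ by multiplication shows that $\kappa_0$ factors through $D$.

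Since there are no inversions, we can choose an endpoint of each edge equivariantly. Evaluation at these endpoints gives a representation of $C(\overline X)$ on $(1-p)H$ that is covariant for $\nu_1$. So $\kappa'$ also factors through $D$. By (Q7), both $\kappa_0$ and $\kappa'$ are defined on $A$.

We check that every $\kappa_r$ is defined on $A$. Suppose that $a$ is in the kernel of the map from the full crossed product onto $A$. Then
$$\kappa_r(a)=\kappa_r(a)-\kappa_0(a)\in A\otimes\mathbb K(H).$$
Its image in $A\otimes_{\min}B(H)$ is zero, because $\rho_{\nu_r}$ is defined on $A$. The map to the minimal tensor product is injective on $A\otimes\mathbb K(H)$. So $\kappa_r(a)=0$.

The formula $a\otimes y\mapsto[t\mapsto q(\Pi_t(a)\otimes y)]$ defines a \*-homomorphism
$$A\otimes_{\max}B(H)\to\mathfrak AQ(B\otimes\mathbb K(H)).$$
On $A\otimes p$ it is constant in $t$ and defines an extension $\varphi'$. Under $B\otimes\mathbb K(H)\cong B$, the extension $\varphi'\oplus0$ is unitarily equivalent to $\varphi\oplus0$.

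Choose a separable C\*-subalgebra $C\subset A\otimes_{\max}B(H)$ that contains $A\otimes p$, all the $\kappa_r(A)$, and both images of $D$. By (Q6), $\varphi'$ extends to a \*-homomorphism $\Psi:C\to Q(B)$.

Now $\Psi\kappa_r$ is a strong homotopy from $\Psi\kappa_0$ to the orthogonal sum $\varphi'+\Psi\kappa'$. Both $\Psi\kappa_0$ and $\Psi\kappa'$ factor through the nuclear algebra $D$. By the Choi–Effros theorem they are invertible.

A rotation shows that $\varphi'\oplus\Psi\kappa'$ is strongly homotopic to $(\varphi'+\Psi\kappa')\oplus0$, and hence to $\Psi\kappa_0\oplus0$. Let $\chi$ be an inverse of $\Psi\kappa_0$. Then $\psi=0\oplus\Psi\kappa'\oplus\chi$ is invertible, and $\varphi\oplus\psi$ is strongly homotopic to a split extension. ∎

## 7. Proof of Theorem C

We adapt the spectral gap argument of [MT4] to a trace-kernel ideal.

Choose decreasing finite index normal subgroups $G_k$ with trivial intersection. Let $\lambda_k$ be the representation of $G$ on $\ell^2(G/G_k)$. Let $M_k=B(\ell^2(G/G_k))$, with normalized trace $\mathrm{tr}_k$.

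Let $C\subset\prod M_k$ be generated by $\bigoplus M_k$ and the unitaries $w_g=(\lambda_k(g))_k$. The trace $\lim_k\mathrm{tr}_k$ exists on $C$, and it vanishes at $w_g$ for $g\ne1$. Its GNS representation gives an exact sequence
$$0\to I\to C\to C^*_r(G)\to0.$$
Here $I\supset\bigoplus M_k$, and $\mathrm{tr}_k(x_k)\to0$ for $x\in I$. Let $B=I\otimes\mathbb K$. Define $\varphi(\lambda(g))=q(w_g\otimes p)$, where $p$ is the projection onto a unit vector $\delta\in\ell^2$.

Suppose that $\varphi$ is semi-invertible. Absorbing the second summand into $\mathbb K$, we obtain an asymptotic homomorphism $\Pi_t:C^*_r(G)\to M(I\otimes\mathbb K)$ such that
$$(1\otimes p)\Pi_t(\lambda(g))(1\otimes p)\in(w_g+I)\otimes p\qquad\text{for all }t,g.\tag{7}$$

The $k$-th coordinate map represents $M(I\otimes\mathbb K)$ on $H_k=L^2(M_k,\mathrm{tr}_k)\otimes\ell^2$. Write $\Pi_{t,k}$ for the resulting maps. They commute with the representation $r_k$ of $G$ given by right multiplication by $\lambda_k(g)^*$.

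Let $F$ be a finite symmetric generating set, and put $z=|F|^{-1}\sum_{g\in F}u_g\in C^*(G)$. By property (T), the spectrum of $z$ misses $[\theta,1)$ for some $\theta\in(0,1)$. Put
$$z_{t,k}=\operatorname{Re}\frac1{|F|}\sum_{g\in F}\Pi_{t,k}(\lambda(g))\,r_k(g).$$
The elements $(\Pi_{t,k}(\lambda(g))r_k(g))_k$ define a \*-homomorphism $C^*(G)\to\mathfrak A\big(\prod_kB(H_k)\big)$. It sends $z$ to the class of $(z_{t,k})_k$. Hence there is $t_0$ such that $\theta\notin\operatorname{sp}(z_{t,k})$ for all $k$ and all $t\ge t_0$.

By (7), $\langle z_{t_0,k}(1\otimes\delta),1\otimes\delta\rangle\to1$ as $k\to\infty$. Fix $k$ with $\max\operatorname{sp}(z_{t_0,k})>\theta$. By continuity in $t$, the same inequality holds for all $t\ge t_0$. So the image of $z$ in $\mathfrak AB(H_k)$ has $1$ in its spectrum.

Choose a state $\omega$ of $\mathfrak AB(H_k)$ that takes the value $1$ on this image. Its pull-back to $C^*(G)$ takes the value $1$ on every generator, so it is the trivial character.

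Since $r_k$ is trivial on $G_k$, composing $\omega$ with $[t\mapsto\Pi_{t,k}]$ gives a state of $C_r^*(G)$ equal to $1$ on $\lambda(G_k)$. Thus $G_k$ is amenable, and so is $G$. This is impossible for an infinite group with property (T). ∎

## References

[Bl] B. Blackadar, *K-Theory for Operator Algebras*, 2nd ed., Cambridge University Press, 1998.

[BC] B. Blackadar and J. Cuntz, The structure of stable algebraically simple C\*-algebras, *Amer. J. Math.* 104 (1982).

[BO] N. Brown and N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, AMS, 2008.

[CCJJV] P.-A. Cherix, M. Cowling, P. Jolissaint, P. Julg and A. Valette, *Groups with the Haagerup Property*, Birkhäuser, 2001.

[CH] A. Connes and N. Higson, Déformations, morphismes asymptotiques et K-théorie bivariante, *C. R. Acad. Sci. Paris* 311 (1990).

[CHH] M. Cowling, U. Haagerup and R. Howe, Almost $L^2$ matrix coefficients, *J. Reine Angew. Math.* 387 (1988).

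[DE] M. Dadarlat and S. Eilers, On the classification of nuclear C\*-algebras, *Proc. London Math. Soc.* 85 (2002).

[DL] M. Dadarlat and T. Loring, K-homology, asymptotic representations, and unsuspended E-theory, *J. Funct. Anal.* 126 (1994).

[HT] U. Haagerup and S. Thorbjørnsen, A new application of random matrices: $\mathrm{Ext}(C^*_{red}(F_2))$ is not a group, *Ann. of Math.* 162 (2005).

[HK] N. Higson and G. Kasparov, E-theory and KK-theory for groups which act properly and isometrically on Hilbert space, *Invent. Math.* 144 (2001).

[JV] P. Julg and A. Valette, K-theoretic amenability for $SL_2(\mathbb Q_p)$, and the action on the associated tree, *J. Funct. Anal.* 58 (1984).

[K] G. Kasparov, Hilbert C\*-modules: theorems of Stinespring and Voiculescu, *J. Operator Theory* 4 (1980).

[LPS] X. Li, M. Pagliero and G. Szabó, Corona algebras and strongly self-absorbing C\*-dynamics, arXiv:2503.07515.

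[M] V. Manuilov, Asymptotic representations of the reduced C\*-algebra of a free group: an example, *Bull. London Math. Soc.* 40 (2008).

[MT1] V. Manuilov and K. Thomsen, Semi-invertible extensions of C\*-algebras, arXiv:1005.1999.

[MT2] V. Manuilov and K. Thomsen, Semi-invertible extensions and asymptotic homomorphisms, arXiv:math/0310491.

[MT3] V. Manuilov and K. Thomsen, Shape theory and extensions of C\*-algebras, arXiv:1007.1663.

[MT4] V. Manuilov and K. Thomsen, On the lack of inverses to C\*-extensions related to property T groups, *Canad. Math. Bull.* 50 (2007).

[PW] N. C. Phillips and N. Weaver, The Calkin algebra has outer automorphisms, *Duke Math. J.* 139 (2007).

[PS] T. Pytlik and R. Szwarc, An analytic family of uniformly bounded representations of free groups, *Acta Math.* 157 (1986).

[ST] J. A. Seebach and K. Thomsen, Extensions of the reduced group C\*-algebra of a free product of amenable groups, *Adv. Math.* 223 (2010).

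[Sh] T. Shulman, Homotopy lifting, asymptotic homomorphisms, and traces, arXiv:2508.00125.

[Sk] G. Skandalis, Une notion de nucléarité en K-théorie (d'après J. Cuntz), *K-Theory* 1 (1988).

[T1] K. Thomsen, All extensions of $C^*_r(\mathbb F_n)$ are semi-invertible, *Math. Ann.* 342 (2008).

[T2] K. Thomsen, Homotopy invariance in E-theory, *Homology Homotopy Appl.* 8 (2006).

[Tu] J.-L. Tu, La conjecture de Baum–Connes pour les feuilletages moyennables, *K-Theory* 17 (1999).
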